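\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\sHom}{\operatorname{\underline{\mathsf{Hom}}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Gr}{\operatorname{\mathsf{Gr}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\sCM}{\underline{\mathsf{CM}}}
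\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the Amiot-Iyama-Reiten theorem]{Cohen-Macaulay modules and cluster categories: a short proof of the Amiot-Iyama-Reiten theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a graded bimodule $d$-Calabi-Yau algebra of Gorenstein parameter $1$, with a suitable idempotent $e$. By a theorem of Amiot, Iyama and Reiten, the graded and ungraded stable categories of Cohen-Macaulay $eBe$-modules are the derived category and the generalized $(d-1)$-cluster category of $B_0/\langle e\rangle$. We give a short proof under the original hypotheses. The graded equivalence comes from counting degrees in two triangles, and the ungraded one is obtained from it by a colimit. No theorem on preprojective algebras or on cluster tilting subcategories is needed.
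\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Stable categories of Cohen-Macaulay modules \cite{Buc21} and generalized cluster categories \cite{Ami09,Guo11} are two major sources of Calabi-Yau triangulated categories. Amiot, Iyama and Reiten found a general setting in which they agree. Let $B$ be a noetherian graded algebra which is bimodule $d$-Calabi-Yau of Gorenstein parameter $1$, with $A=B_0$ finite dimensional. Let $e\in A$ be an idempotent such that $B/\langle e\rangle$ is finite dimensional and $eA(1-e)=0$. For $C=eBe$ and $\La=A/\langle e\rangle$, their main theorem \cite[Thm 4.1]{AIR15} provides compatible triangle equivalences
\[F:\Db(\La)\to\sCM^\ZZ(C)\qquad\text{and}\qquad G:\Cc_{d-1}(\La)\to\sCM(C).\]
It covers many cyclic quotient singularities and toric threefolds.

The original proof identifies $B$ and $B/\langle e\rangle$ with the higher preprojective algebras of $A$ and $\La$. It then checks in every degree that these identifications are compatible with $F$. It concludes by comparing cluster tilting subcategories in the four categories, using theorems from \cite{Ami09,Guo11,Iya11,KR08}. The functor $G$ is supplied by the universal property of triangulated orbit categories \cite{Kel05,IO13}.

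Our purpose is to prove the same theorem without these steps. Put $f=1-e$ and $T=fBe$. The argument has three parts.
\begin{itemize}
\item The cone of $Be\lten_CeB\to B$ lives in degrees $\ge0$. As the Gorenstein parameter is $1$, its $B$-dual lives in degrees $<0$. So $T$ has no self-extensions of degree zero, and it follows quickly that $F$ is fully faithful.
\item Dualizing the sequence $0\to B_{\ge1}f\to Bf\to\La\to0$ shows that $F$ turns the shifted inverse Serre functor into the degree shift. It follows that $F$ is dense.
\item The functor $G$ is given by an explicit colimit. On morphisms it is a direct sum of maps induced by $F$, so there is nothing more to compute.
\end{itemize}
An elementary lemma on direct summands completes the proof. Apart from standard homological algebra, we quote only Buchweitz's description of the stable category, the invertibility of $D\La$, and the existence of DG quotients. No result of \cite{AIR15} is assumed.

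Several of the ideas come from earlier work. The cone in the first part is used in \cite[Section 2]{AIR15}, without the grading, to show that $C$ is Iwanaga-Gorenstein and that $Be$ is rigid. Amiot \cite{Ami12}, taking the theorem as known, observed that $T$ lies in the subcategory by which Orlov \cite{Orl09} realizes the graded stable category. We use her observation together with a syzygy argument of the kind found in \cite{Yam13}. A morphism with the properties obtained in the second part is constructed in \cite[Section 4.3]{AIR15} by splitting the bimodule resolution of $B$; sorting projective modules by the degrees of their generators goes back at least to \cite{Orl09}. The third part is a direct treatment of one case of Keller's universal property, for which see also \cite{FKQ24}. What we add is the degree count that gives full faithfulness at the outset, the one-sided derivation in the second part, and the resulting short route to both equivalences.

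There are other approaches to equivalences of this type. Mori and Ueyama \cite{MU16} and Thibault \cite{Thi20} obtain graded equivalences through Orlov's embedding. The closest in outline to ours is that of Hanihara and Iyama \cite{HI22}, who also deduce the ungraded equivalence from the graded one. They do so in great generality for symmetric orders over commutative Gorenstein rings, by lifting Auslander-Reiten duality to DG categories and proving a Morita theorem for graded DG categories. Here $C$ need not be finite over its center, and neither result is required. In \cite{TV10,KY18} the stable category is instead described as a quotient of the perfect derived category of a DG algebra, and \cite{Tom26} gives a general recognition theorem of this form.

Section~1 fixes definitions and states the facts we quote. Section~2 computes extensions over $eBe$. The theorem is stated and proved in Section~3, and Section~4 illustrates the key isomorphism in the smallest case.

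\subsection*{Notation}
We work over an arbitrary field $k$, with $D=\Hom_k(-,k)$ and $\ten=\ten_k$. Modules are right modules, $R^\en=R^\op\ten R$, and noetherian means noetherian on both sides. We write $\md R$, $\Gr R$ and $\gr R$ for the categories of finitely generated, graded, and finitely generated graded modules. Derived categories are denoted by $\Dd$, with $\Db(R)=\Db(\md R)$, and $\thick\Xx$ is the thick subcategory generated by $\Xx$. A complex of graded $R$-modules is perfect if it lies in $\thick\{R(j)\mid j\in\ZZ\}$.

The word \emph{degree} on its own refers to the internal grading, and $M(j)_i=M_{i+j}$. The symbols $\Hom_R$ and $\Ext_R$ refer to ungraded modules. If $M$ and $N$ are graded and $M$ has a resolution by finitely generated graded projectives, then $\Ext^i_R(M,N)$ is graded, and its degree zero part is the extension group in $\Gr R$.

\section{Background}

This section collects the general facts on which the proof relies.

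\subsection{Cohen-Macaulay modules}
A noetherian algebra $C$ is \emph{Iwanaga-Gorenstein} if it has finite injective dimension over itself on both sides. The modules $X\in\md C$ with $\Ext^{>0}_C(X,C)=0$ then form the category $\CM(C)$. When $C$ is graded, the graded modules with this property form $\CM^\ZZ(C)$.

\begin{prop}[{\cite[Section 4]{Buc21}}]\label{buchweitz}
The category $\CM(C)$ is Frobenius, with projective-injective objects $\add C$. The natural functor from its stable category $\sCM(C)$ to $\Db(C)/\per C$ is a triangle equivalence. The analogous statements hold for graded modules.
\end{prop}

We treat these equivalences as identifications, and write $\sHom_C$ for morphisms in $\sCM(C)$. For $X,Y\in\sCM^\ZZ(C)$, forgetting the grading gives
\begin{equation}\label{graded hom}
\sHom_C(X,Y)=\bigoplus_{j\in\ZZ}\sHom_C(X,Y)_j,\quad\text{where }\ \sHom_C(X,Y)_j=\Hom_{\sCM^\ZZ(C)}(X,Y(j)).
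\end{equation}
Indeed, both sides are the cokernel of $\Hom_C(X,Q)\to\Hom_C(X,Y)$ for a surjection $Q\to Y$ in $\gr C$ with $Q$ projective.

\subsection{Triangulated and DG categories}\label{dg}
We use the following standard consequence of the five lemma.

\begin{lem}\label{devissage}
Let $\Tt=\thick\Xx$ be an idempotent complete triangulated category, with $\Xx$ closed under $[\pm1]$. A triangle functor on $\Tt$ which is fully faithful on $\Xx$ is fully faithful, and its essential image is thick.
\end{lem}

For a DG category $\Oo$, the Yoneda functor $H^0\Oo\to\Dd(\Oo)$ is fully faithful, and $\per\Oo$ is the thick subcategory generated by its image. It is idempotent complete. A DG functor $\widetilde G$ from $\Oo$ to DG modules over a DG category $\Ss$ is a bimodule. The derived tensor product with it is a triangle functor $\Dd(\Oo)\to\Dd(\Ss)$ which sends $\Oo(-,X)$ to $\widetilde G(X)$, naturally in $X$ \cite[Section 6]{Kel94}.

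Let $C$ be Iwanaga-Gorenstein, and let $\Pp$ be the DG category of right bounded complexes of finitely generated projective $C$-modules with bounded cohomology. Thus $H^0\Pp=\Db(C)$. By \cite[Thm 3.4]{Dri04} there are a pretriangulated DG category $\Ss$ and a DG functor $\Pp\to\Ss$ which induces a triangle equivalence $\Db(C)/\per C\simeq H^0\Ss$. In this way $\sCM(C)$ becomes a full triangulated subcategory of $\per\Ss$, which we take to be closed under isomorphisms. Every object of $\per\Ss$ is a direct summand of one of its objects.

\subsection{Cluster categories}\label{cluster}
Let $\La$ be a finite dimensional algebra of projective dimension at most $n$ over $\La^\en$, and hence of global dimension at most $n$. Let $\Theta$ be a bounded complex of finitely generated projective bimodules representing $\RHom_\La(D\La,\La)[n]$. Since $-\lten_\La D\La$ is an autoequivalence of $\Db(\La)$ \cite{Hap88}, evaluation is an isomorphism
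\begin{equation}\label{inverse}
\Theta\ten_\La D\La[-n]\simeq\La\quad\text{in }\Dd(\La^\en).
\end{equation}
Let $\Aa$ be the DG category of bounded complexes of finitely generated projective $\La$-modules. The DG functor $\Phi=-\ten_\La\Theta$ induces an autoequivalence of $H^0\Aa=\Db(\La)$. The \emph{DG orbit category} $\Oo$ has the objects of $\Aa$ and the morphism complexes
\begin{equation}\label{orbit}
\Oo(X,Y)=\colim_{m\ge0}\ \bigoplus_{\ell\ge0}\Aa(\Phi^\ell X,\Phi^mY),
\end{equation}
with transition maps $g\mapsto\Phi g$. Morphisms are composed in $\Aa$ after applying suitable powers of $\Phi$. As in \cite{AIR15}, the \emph{generalized $n$-cluster category} is $\Cc_n(\La)=\per\Oo$. It comes with the triangle functor $\pi:\Db(\La)\to\Cc_n(\La)$, $X\mapsto\Oo(-,X)$.

\section{Corner algebras of graded Calabi-Yau algebras}

Let $d\ge2$, let $B=\bigoplus_{\ell\ge0}B_\ell$ be a graded algebra with $A=B_0$ finite dimensional, and let $e\in A$ be an idempotent. We impose three conditions, labelled as in \cite{AIR15}.
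\begin{itemize}
\item[(A1*)] $B$ is \emph{bimodule $d$-Calabi-Yau of Gorenstein parameter $1$}: it has a bounded resolution $P_\bullet$ by finitely generated graded projective bimodules such that $P_\bullet\simeq\Hom_{B^\en}(P_\bullet,B^\en)[d](-1)$.
\item[(A2)] $B$ is noetherian.
\item[(A3)] $\underline B=B/\langle e\rangle$ is finite dimensional.
\end{itemize}
They hold for $B^\op$ as well. Everything we need to know about $C=eBe$ is contained in the next statement.

\begin{prop}\label{corner}
\begin{itemize}
\item[(a)] $C$ is Iwanaga-Gorenstein, and $Be\in\CM^\ZZ(C)$.
\item[(b)] Left multiplication is an isomorphism of graded algebras $B\simeq\End_C(Be)$, and $\Ext^i_C(Be,Be)=0$ for $1\le i\le d-2$.
\item[(c)] $\Ext^i_C(Be,Be)_0=0$ for all $i\ge1$.
\item[(d)] Each $X\in\CM(C)$ has a resolution $0\to U_{d-2}\to\cdots\to U_0\to X\to0$ with terms in $\add Be$. Each $X\in\CM^\ZZ(C)$ has such a resolution with terms in $\add\{Be(j)\mid j\in\ZZ\}$.
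\end{itemize}
\end{prop}

Parts (a) and (b) are due to \cite{AIR15}, and (d) reflects the cluster tilting property shown there. Part (c) is the one that shortens the proof of the theorem. We shall read (a), (b) and (c) off one exact sequence.

\subsection{Duality over $B$}
Degree shifts are to be ignored in statements about ungraded modules. For graded modules, the maps below preserve degrees.

\begin{lem}\label{duality}
\begin{itemize}
\item[(a)] $B$ has global dimension at most $d$.
\item[(b)] Let $N$ be a finite dimensional $B$-module. Then $\Ext^i_B(N,B)=0$ for $i\ne d$, and $\Ext^d_B(N,B)\simeq(DN)(1)$ as left $B$-modules, naturally in $N$.
\item[(c)] $A$ has projective dimension at most $d-1$ over $A^\en$.
\end{itemize}
\end{lem}

\begin{proof}
For a $B$-bimodule $M$, condition (A1*) gives $\Hom_{B^\en}(P_\bullet,M)\simeq M\ten_{B^\en}P_\bullet[-d](1)$. Taking cohomology yields the duality of \cite{VdB98}:
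\begin{equation}\label{vdb}
\Ext^i_{B^\en}(B,M)\simeq\Tor_{d-i}^{B^\en}(M,B)(1).
\end{equation}
For $M=\Hom_k(N,N')$ the left side is $\Ext^i_B(N,N')$, which proves (a). If $N$ is finite dimensional and $N'=B$, then $M=DN\ten B$. So $M\ten_{B^\en}P_\bullet=P_\bullet\ten_BDN$ is a resolution of $DN$, which proves (b).

For (c), let $M$ be an $A$-bimodule, viewed as a $B$-bimodule in degree zero. Resolve $B$ by graded free bimodules generated in degrees $\ge0$. The degree zero part of this resolution is a free resolution of $A$ over $A^\en$. Hence
\[\Ext^d_{A^\en}(A,M)\simeq\Ext^d_{B^\en}(B,M)_0\simeq(M\ten_{B^\en}B)_1.\]
This vanishes because $M\ten_{B^\en}B$ is a quotient of $M$.
\end{proof}

\subsection{Proof of Proposition \ref{corner}}
Let $M\in\md B$. Each $C$-submodule $N$ of $Me$ satisfies $N=(NB)e$, so $Me$ is a noetherian $C$-module by (A2). Taking $M=eB$ and $M=B$, and using the symmetry between $B$ and $B^\op$, we see that $C$ is noetherian and $Be\in\gr C$.

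Complete the multiplication map to a triangle
\[Me\lten_CeB\to M\to Z\to Me\lten_CeB[1]\quad\text{in }\Dd(B).\]
The first map becomes invertible after applying $(-)e$. So the $H^j(Z)$ are finitely generated $\underline B$-modules, and they are finite dimensional by (A3). They vanish for $j>0$. By Lemma~\ref{duality}(b), the first quadrant spectral sequence $\Ext^p_B(H^{-q}(Z),B)\Rightarrow\Hom_{\Dd(B)}(Z,B[p+q])$ is concentrated in the column $p=d$. Therefore
\[E^i:=\Hom_{\Dd(B)}(Z,B[i])\simeq(DH^{d-i}(Z))(1).\]
By adjunction, $\RHom_B(Me\lten_CeB,B)\simeq\RHom_C(Me,Be)$. The triangle thus gives exact sequences of left $B$-modules
\begin{equation}\label{comparison}
E^i\to\Ext^i_B(M,B)\to\Ext^i_C(Me,Be)\to E^{i+1},
\end{equation}
whose middle map is induced by the functor $(-)e$.

(a) Since $H^j(Z)e=0$ for all $j$, we have $eE^i=0$ for all $i$. Multiplying \eqref{comparison} by $e$ gives $\Ext^i_B(M,eB)\simeq\Ext^i_C(Me,C)$. Every $X\in\md C$ is of the form $Me$, with $M=X\ten_CeB$. So $C$ has injective dimension at most $d$ by Lemma~\ref{duality}(a), and likewise on the other side. Taking $M=B$ shows that $Be$ is Cohen-Macaulay.

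(b) Take $M=B$. Since $E^i=0$ for $i<d$, the middle map of \eqref{comparison} is bijective for $0\le i\le d-2$.

(c) For $M=B$ the whole construction is graded. The $C$-module $Be$ has a free resolution generated in degrees $\ge0$, so each $H^j(Z)$ lives in degrees $\ge0$. Hence each $E^i$ lives in degrees $\le-1$, and the middle map of \eqref{comparison} is bijective in degree zero for every $i$.

(d) As $\CM(C)$ is Frobenius, there is an exact sequence $0\to X\to Q^0\to Q^1$ with $Q^0,Q^1\in\add C$. The kernel $M$ of $Q^0\ten_CeB\to Q^1\ten_CeB$ satisfies $Me\simeq X$. It has projective dimension at most $d-2$ by Lemma~\ref{duality}(a). Now apply $(-)e$ to a resolution of $M$ of this length by finitely generated projectives. The graded case is the same.\qed

\section{Main result}

We keep the setting of Section~2, put $f=1-e$, and add the last hypothesis of \cite{AIR15}:
\begin{itemize}
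\item[(A4)] $eAf=0$.
\end{itemize}
Let $\La=A/\langle e\rangle$, the algebra called $\underline A$ in \cite{AIR15}. By (A4) we have $AeA=Ae$, and the projection identifies $Af=fAf$ with $\La$.

A projective bimodule resolution of $A$ splits as a complex of left modules. So the functor $\La\ten_A-\ten_A\La=\La\ten_A(-)f$ turns it into a projective bimodule resolution of $\La$. By Lemma~\ref{duality}(c), subsection~\ref{cluster} therefore applies to $\La$ with $n=d-1$, and we use its notation $\Theta$, $\Phi$, $\Aa$, $\Oo$.

\begin{thm}[Amiot-Iyama-Reiten]\label{main}
Suppose that (A1*), (A2), (A3) and (A4) hold.
\begin{itemize}
\item[(a)] The composite
\[F:\Db(\La)\xrightarrow{\ \mathrm{res}\ }\Db(A)\xrightarrow{\ -\lten_ABe\ }\Db(\gr C)\longrightarrow\sCM^\ZZ(C)\]
is a triangle equivalence, and $Be$ is a tilting object of $\sCM^\ZZ(C)$.
\item[(b)] There is a triangle equivalence $G$ for which the following square commutes up to isomorphism:
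\[\xymatrix@C=4em{\Db(\La)\ar[r]^-F\ar[d]_\pi&\sCM^\ZZ(C)\ar[d]^{\mathrm{forget}}\\ \Cc_{d-1}(\La)\ar[r]^-G&\sCM(C).}\]
\end{itemize}
\end{thm}

Part (a) occupies the first two subsections below, and part (b) the last two.

\subsection{$F$ is fully faithful}
Consider the objects
\[T=fBe=fA\lten_ABe\qquad\text{and}\qquad T'=\La\lten_ABe\]
of $\Dd(\Gr(\La^\op\ten C))$, where $\La=fAf$ acts on $T$ by left multiplication. By definition, $F$ is induced by $-\lten_\La T'$. The surjection of $(\La,A)$-bimodules $fA\to\La$ gives a morphism $q:T\to T'$.

\begin{lem}\label{two bimodules}
The cone of $q$ is perfect over $C$. Consequently $F$ is isomorphic to the functor induced by $-\lten_\La T$.
\end{lem}

\begin{proof}
The class of modules $M\in\md A$ with $Mf=0$ is closed under submodules, and it contains $\add eA$ by (A4). Each of its members is a quotient of some $(eA)^r$. Since $A$ has finite global dimension, each member has a finite resolution by $\add eA$. This applies to the kernel $fAe$ of $fA\to\La$. As $eA\lten_ABe=C$, the cone of $q$ is perfect. The second assertion follows because $\Db(\La)=\thick\La$.
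\end{proof}

From now on we identify $F$ with $-\lten_\La T$.

\begin{prop}\label{ff}
The functor $F$ is fully faithful, and its essential image is thick.
\end{prop}

\begin{proof}
By Lemma~\ref{devissage}, it suffices to show that left multiplication $\La\to\sHom_C(T,T)_0$ is bijective and that $\sHom_C(T,T[i])_0=0$ for $i\ne0$. For $i>0$ this is Proposition~\ref{corner}(c).

Choose a resolution $Q_\bullet\to T$ by finitely generated graded free $C$-modules generated in degrees $\ge0$. By Proposition~\ref{corner}(b) we have $\Hom_C(T,C)=eBf$, which lives in degrees $\ge1$ by (A4). Hence $\Hom_C(T,Q_j)_0=0$ for all $j$. For $i<0$, the object $T[i]$ is a syzygy of $T$ and so a submodule of some $Q_j$. This gives the required vanishing. Finally, an endomorphism of $T$ which factors through a projective factors through $Q_0$. Therefore $\sHom_C(T,T)_0=\End_C(T)_0=fAf=\La$.
\end{proof}

\subsection{$F$ is dense}
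The next proposition compares $\Theta$ with the degree shift. It is stated for bimodules because it will also serve to define $G$.

\begin{prop}\label{shift}
There is an isomorphism $T'(1)\simeq\Theta\ten_\La T$ in $\Dd(\Gr(\La^\op\ten C))$. Composing it with $q(1)$ gives a morphism
\[u:T(1)\to\Theta\ten_\La T\]
whose cone is perfect over $C$.
\end{prop}

\begin{proof}
Since $Af=\La$, there is an exact sequence of graded $(B,\La)$-bimodules
\[0\to B_{\ge1}f\to Bf\to\La\to0.\]
Apply $\RHom_{B^\op}(-,B)$, and put $W=\RHom_{B^\op}(B_{\ge1}f,B)$. By Lemma~\ref{duality}(b) for $B^\op$, the complex $\RHom_{B^\op}(\La,B)$ has only one cohomology module, and by naturality this is $(D\La)(1)$ as a bimodule. We obtain a triangle
\begin{equation}\label{triangle}
fB\to W\to(D\La)(1)[1-d]\to fB[1]\quad\text{in }\Dd(\Gr(\La^\op\ten B)).
\end{equation}
It shows that $W$ is acyclic in degrees $<-1$, and that its degree $-1$ part is $W_{-1}\simeq D\La[1-d]$ in $\Dd(\La^\op\ten A)$. We claim that the multiplication map
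\[\mu:W_{-1}\lten_AB(1)\to W\]
is an isomorphism. This can be checked in $\Dd(\Gr B)$.

Let $\Tt=\thick\{B(j)\mid j\ge1\}$. The source of $\mu$ lies in $\Tt$, since $D\La$ is perfect over $A$. So does the target, since $B_{\ge1}f$ has a finite resolution by finitely generated projective left modules generated in degrees $\ge1$. Hence the cone $Z$ of $\mu$ lies in $\Tt$. On the other hand $\mu$ is a quasi-isomorphism in degrees $\le-1$, so
\[\Hom_{\Dd(\Gr B)}(B(j),Z[i])=H^i(Z)_{-j}=0\quad\text{for all $j\ge1$ and $i\in\ZZ$}.\]
Thus $\Hom(\Tt,Z)=0$. In particular $1_Z=0$, which proves the claim.

Now apply $(-)e$ to \eqref{triangle} and to $\mu$. As $(D\La)e=0$, we find
\[T\simeq We\simeq D\La[1-d]\lten_ABe(1)\simeq D\La[1-d]\lten_\La T'(1).\]
Tensoring with $\Theta$ and using \eqref{inverse} gives the isomorphism. The cone of $u$ is perfect by Lemma~\ref{two bimodules}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
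By Proposition~\ref{shift} we have $F(X)(1)\simeq F(\Phi X)$ for all $X\in\Db(\La)$. Since $\Phi$ is an autoequivalence, the essential image of $F$ is stable under $(1)$ and $(-1)$. It is thick by Proposition~\ref{ff}, and it contains $F(\La)=T\simeq T\oplus C=Be$. By Proposition~\ref{corner}(d) it is all of $\sCM^\ZZ(C)$. So $F$ is an equivalence, and it takes the tilting object $\La$ to $Be$.
\end{proof}

\subsection{$\sCM(C)$ is idempotent complete}
Let $\Ss$ be as in subsection~\ref{dg}. The cluster category is closed under direct summands by definition, so we need the same for $\sCM(C)$. The argument is a variant of \cite[Prop.~2.1]{IY08}.

\begin{lem}\label{summands}
We have $\sCM(C)=\per\Ss$.
\end{lem}

\begin{proof}
Let $\Uu=\add Be$, formed in $\per\Ss$. Write $1=\sum e_i$ with primitive orthogonal idempotents $e_i\in A$. By Proposition~\ref{corner}(b), the stable endomorphism ring of $e_iBe$ is a quotient of $e_i\underline Be_i$. The latter ring is local or zero, since its positive part is nilpotent by (A3) and $e_iAe_i$ is local. By the Krull-Schmidt theorem, every object of $\Uu$ is a sum of objects $e_iBe$. Hence $\Uu\subset\sCM(C)$.

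Put $\Uu_0=\Uu$. For $m\ge1$, let $\Uu_m$ consist of the objects $X$ admitting a triangle
\[X'\to U\xrightarrow{\ p\ }X\to X'[1]\quad\text{with $U\in\Uu$ and $X'\in\Uu_{m-1}$}.\]
Each $\Uu_m$ contains $\Uu$ and is closed under finite sums. By Proposition~\ref{corner}(d) we have $\sCM(C)\subset\Uu_{d-2}$. It therefore suffices to show, by induction on $m\le d-2$, that all summands of objects of $\Uu_m$ lie in $\sCM(C)$. We have just treated $m=0$.

Let $m\ge1$, and take a triangle as above with $X=Y_1\oplus Y_2$ and $p=\binom{p_1}{p_2}$. The object $X'[1]$ is an iterated extension of objects of $\Uu[1],\dots,\Uu[m]$. So $\Hom(U,X'[1])=0$ by Proposition~\ref{corner}(b), and $\binom{p_1}{0}=ps$ for some $s\in\End(U)$. Then
\[p_1\oplus p_2=\begin{pmatrix}p&0\end{pmatrix}\begin{pmatrix}s&1-s\\1&-1\end{pmatrix}:U\oplus U\to X,\]
and the square matrix is invertible. Complete each $p_i$ to a triangle $Y_i'\to U\to Y_i\to Y_i'[1]$. Comparing cones gives $Y_1'\oplus Y_2'\simeq X'\oplus U\in\Uu_{m-1}$. By induction $Y_1'$ lies in $\sCM(C)$, and hence so does $Y_1$.
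\end{proof}

\subsection{$G$ is a triangle equivalence}

\begin{proof}[Proof of Theorem \ref{main}(b)]
(i) \emph{Lifting $F$ and $u$.} Choose a resolution $R\to T$ by finitely generated graded projective modules over the noetherian algebra $\La^\op\ten C$. Its terms are finitely generated projective over $C$. So we have a DG functor
\[L:\Aa\xrightarrow{\ -\ten_\La R\ }\Pp\longrightarrow\Ss\quad\text{with }H^0L=\mathrm{forget}\circ F.\]
Represent $u$ by a chain map of graded bimodules $R(1)\to\Theta\ten_\La R$. The maps $u_X=1_X\ten u$ form a morphism of DG functors $L\to L\Phi$. By Proposition~\ref{shift}, each $u_X$ comes from an isomorphism $F(X)(1)\to F(\Phi X)$ in $\sCM^\ZZ(C)$. So it is invertible in $H^0\Ss$, and homogeneous of degree $-1$ in the sense of \eqref{graded hom}. Write $u^\ell_X:LX\to L\Phi^\ell X$ for the composite of $\ell$ successive such maps.

(ii) \emph{Construction of $G$.} For $X\in\Aa$, define a DG $\Ss$-module
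\[\widetilde G(X)=\colim\Big(\Ss(-,LX)\xrightarrow{u_X}\Ss(-,L\Phi X)\xrightarrow{u_{\Phi X}}\Ss(-,L\Phi^2X)\to\cdots\Big).\]
Let $g\in\Aa(\Phi^\ell X,\Phi^mY)$. The morphisms $L\Phi^jg$, $j\ge0$, commute with the transition maps by naturality of $u_X$. They induce a map $\widetilde G(X)\to\widetilde G(Y)$, which does not change when $g$ is replaced by $\Phi g$. This assignment respects differentials and composition. In view of \eqref{orbit}, it makes $\widetilde G$ a DG functor on $\Oo$. Let $G:\Dd(\Oo)\to\Dd(\Ss)$ be the associated triangle functor.

The transition maps are quasi-isomorphisms by (i). Hence so is the map $\Ss(-,LX)\to\widetilde G(X)$, which is natural in $X\in\Aa$. Using Lemma~\ref{summands}, we conclude that $G$ restricts to a triangle functor
\[G:\Cc_{d-1}(\La)=\per\Oo\longrightarrow\per\Ss=\sCM(C)\]
with $G\pi\simeq\mathrm{forget}\circ F$.

(iii) \emph{$G$ is an equivalence.} Under this last isomorphism, $G$ sends the class of a morphism $g:\Phi^\ell X\to\Phi^mY$ of $\Db(\La)$ to
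\[(u^m_Y)^{-1}\circ F(g)\circ u^\ell_X\ \in\ \sHom_C(FX,FY)_{m-\ell}.\]
As $F$ is fully faithful, this gives for each $m$ a bijection
\[\bigoplus_{\ell\ge0}\Hom_{\Db(\La)}(\Phi^\ell X,\Phi^mY)\xrightarrow{\ \sim\ }\bigoplus_{j\le m}\sHom_C(FX,FY)_j.\]
Pass to the colimit over $m$. By \eqref{orbit} and \eqref{graded hom}, the functor $G$ induces a bijection $\Hom_{\Cc_{d-1}(\La)}(\pi X,\pi Y)\to\sHom_C(FX,FY)$. By Lemma~\ref{devissage} it is fully faithful with thick essential image. This image contains $G\pi\La\simeq Be$, so it is all of $\sCM(C)$ by Proposition~\ref{corner}(d).
\end{proof}

\section{Example: the singularity of type $A_1$}

Let $S=k[x,y]$ with its usual grading, and let $B$ be the preprojective algebra of the Kronecker quiver, given by
\[B_\ell=\begin{pmatrix}S_{2\ell}&S_{2\ell-1}\\S_{2\ell+1}&S_{2\ell}\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.\]
Here $d=2$, the algebra $C$ is the even part of $S$, and $T$ is the odd part. We have $\La=k$ and $\Theta=k[1]$. The resolution $0\to(eA)^2\to fA\to\La\to0$ shows that $T'$ is the cone of $(x,y):C^2\to T$. The isomorphism $T'(1)\simeq T[1]$ of Proposition~\ref{shift} thus expresses the exactness of
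\[0\to T(-1)\to C^2\to T\to0,\]
which is the odd part of the Koszul complex of $S$.

\end{document}
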